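\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\id}{id}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\exend}{\hfill $\Diamond$}

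\begin{document}

\title[Symmetries of power-free quadratic integers]
{Symmetries of power-free quadratic integers:\\[2mm]
A short proof via one resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Power-free integers, Number-theoretic shift spaces,
Extended symmetries}

\begin{abstract}
Baake, Bustos and Nickel showed that the linear symmetries of the
$k$-free integers of a quadratic field come from units and algebraic
conjugation, and deduced the normaliser of the associated shift. We
obtain the first result from one congruence and an elementary count
along a line, with no case distinction on the field or on $k$. The same
tools give a self-contained proof of the second.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-free integers of a number field are defined by a multiplicative
condition, while the shift space they generate only sees how they lie in
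an additive group; compare \cite{CV,BBHLN}. One way to measure how much
of the multiplication survives is to compute the symmetries of this
space, in the form of the centraliser and the normaliser of the
translation action.

Let $K$ be a quadratic field with ring of integers $\cO$, let
$k\geqslant 2$, and let $V_k$ be the set of elements of $\cO$ that lie
in the $k$-th power of no prime ideal. After work of Mentzen
\cite{Mentzen} over $\ZZ$ and the treatment of five quadratic fields in
\cite{BBHLN}, Baake, Bustos and Nickel \cite[Sec.~3]{BBN} proved that
the $\ZZ$-linear bijections of $\cO$ which map $V_k$ into itself form
the group
\[
   \stab(V_k) \, = \, \cO^{\times} \rtimes \Gal(K/\QQ) .
\]
Its dynamical counterpart \cite[Thm.~4.4]{BBN} says that the normaliser
of the $k$-free shift is $\cO\rtimes\stab(V_k)$. Their proof reduces to
$k=2$ and analyses the elements composed of ramified primes. It
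separates real from imaginary fields, treats some small discriminants
individually, and uses the existence of infinitely many principal split
primes. They later covered cyclotomic fields as well \cite{BBN2}.

The closest work to ours, and the simplest earlier proof that we know,
is due to Gundlach and Kl\"uners \cite{GK}, who settled all number
fields. They first establish a local-global principle for $k$-free
integers, by a sieve on the whole lattice whose tail is controlled by
the geometry of numbers. They then pass to completely split primes,
classify the linear maps that respect the local conditions there, and
recover the global map from infinitely many such primes. An abstract
form of the last step is given in \cite[Prop.~2.1]{Seguin}.

Our proof of the stabiliser theorem needs none of these steps. Write
$\cO=\ZZ[\delta]$, let $x'$ be the conjugate of $x$, and let $A$ be a
$\ZZ$-linear map. The resultant
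\[
   \bigl(A(x)-A(1)\,x\bigr)\bigl(A(x)-A(1)\,x'\bigr)
\]
is constant on the line $\delta+\ZZ$, and the theorem amounts to its
vanishing. If $A$ preserves $V_k$ and $x$ is a square-free point of that
line, every unramified prime factor of $A(x)$ divides this constant. A
non-zero constant has too few prime factors for that.

Two ingredients are borrowed. Testing $A$ on $p^{k-1}x$ is the
coprimality argument of \cite{BBHLN,BBN}, and the count of square-free
points on a line is the classical one for quadratic polynomials; see
\cite{Nagell,Estermann}. Our contribution is the observation that the
resultant makes these two sufficient.

Section~\ref{sec:example} fixes the notation and shows the mechanism in
one example. The complete proof of the stabiliser theorem is
Section~\ref{sec:stab}. In Section~\ref{sec:shift}, we determine the
normaliser, including the structural facts that \cite{BBN} takes from
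\cite{BBHLN}. Finally, Section~\ref{sec:higher} adapts the stabiliser
argument to any degree. The entropy results of \cite{BBN} are a separate
matter, which we do not discuss.

\section{Notation and an initial example}\label{sec:example}

Until Section~\ref{sec:higher}, $K$ is a quadratic field with
discriminant $d_K$, ring of integers $\cO=\ZZ\oplus\ZZ\delta$ and norm
$N(x)=xx'$. The letters $p,q$ denote rational primes, and $\fp,\fq$
non-zero prime ideals of $\cO$. We fix $k\geqslant 2$ and put
\[
   V \, = \, V_k \, = \, \cO\setminus\bigcup_{\fp}\fp^k ,
\]
so that $V_2\subseteq V$ is the set of square-free elements. We write
$m_\alpha$ for multiplication by $\alpha$, and $\stab(V)$ for the monoid
of all $\ZZ$-linear maps $A\colon\cO\to\cO$ with $A(V)\subseteq V$.
Bijectivity is not assumed. Besides the unique factorisation of ideals,
we use the following textbook facts; see \cite[Ch.~I]{N} and
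\cite[Thm.~7]{HW}.

\begin{fact}\label{fact:basic}
There are at most two prime ideals $\fq$ over $q$, and they have the
same norm. If $q\mid d_K$, then $\fq^2=q\cO$. Otherwise, $q$ is
unramified, which means $q\notin\fq^2$ and gives $\fq^2\cap\ZZ=q^2\ZZ$.
The number of primes $q\leqslant T$ is $o(T)$ as $T\to\infty$. \qed
\end{fact}

Consider $\delta=\sqrt{-2}$ and the map $A$ that swaps $1$ and $\delta$,
which is excluded by hand in \cite[Sec.~2]{BBN}. For $x=t+\delta$ with
$t\in\ZZ$, the norms of $x$ and $A(x)$ are $t^2+2$ and $2t^2+1$. No
prime other than $3$ can divide both. So, if $x$ is square-free and
$p\ne 3$ divides $2t^2+1$, then $p^{k-1}x$ is $k$-free while its image
is not. For $A$ to preserve $V$, the number $2t^2+1$ would thus have to
be a power of $3$ whenever $t+\delta$ is square-free. This fails for
$t=3$. More to the point, powers of $3$ are sparse while square-free
points are not, and this reason applies to every field.

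\section{The stabiliser for quadratic fields}\label{sec:stab}

We begin with the supply of square-free points.

\begin{lemma}\label{lem:line}
The set $\cT=\{t\in\NN : t+\delta\in V_2\}$ has positive lower density.
\end{lemma}

\begin{proof}
Suppose that $1\leqslant t\leqslant T$ and $t+\delta\in\fq^2$, with
$\fq$ over $q$. As $t+\delta\notin q\cO$, the prime $q$ is unramified,
so $\fq$ determines $t$ modulo $q^2$. Also, $q^2$ divides the non-zero
integer $N(t+\delta)$, whence $q\leqslant cT$ for a constant $c$. The
number of $t\leqslant T$ outside $\cT$ is therefore at most
\[
   \sum_{q\leqslant cT} 2\Bigl(\frac{T}{q^2}+1\Bigr)
   \, \leqslant \, 2T\sum_{q}\frac{1}{q^2}+o(T).
\]
This suffices, because
$\sum_q q^{-2}<\frac14+\sum_{j\geqslant 1}\frac{1}{(2j+1)^2-1}=\frac12$.
\end{proof}

The next statement is the core of the proof. It allows for finitely many
exceptional primes so that it can be used again in
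Section~\ref{sec:shift}.

\begin{prop}\label{prop:core}
Let $A\colon\cO\to\cO$ be $\ZZ$-linear, with $\alpha=A(1)\ne 0$, and
assume that $A(V)$ meets $\fp^k$ for at most finitely many $\fp$. Then,
$A=m_\alpha\circ\sigma$ for some $\sigma\in\Gal(K/\QQ)$.
\end{prop}

\begin{proof}
Since $\{1,\delta\}$ is a basis of $\cO$, we have to show that
\[
   R \, = \, \bigl(A(\delta)-\alpha\delta\bigr)
             \bigl(A(\delta)-\alpha\delta'\bigr)
\]
is zero. Neither factor changes when $\delta$ is replaced by
$x=t+\delta$ with $t\in\ZZ$. Hence,
\begin{equation}\label{eq:key}
   R \, = \, \bigl(A(x)-\alpha x\bigr)\bigl(A(x)-\alpha x'\bigr)
   \, \equiv \, \alpha^2 N(x) \pmod{A(x)} .
\end{equation}

Let $D$ be the product of $d_K$ and the rational primes below the
exceptional prime ideals. Take $x=t+\delta$ with $t\in\cT$, and let
$\fp$ be a prime ideal, over $p$ say, that contains $A(x)$. Then, $p$
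divides $DN(x)$. Otherwise, $p$ would be unramified and coprime to $x$,
so $p^{k-1}x$ would lie in $V$, while its image $p^{k-1}A(x)$ lies in
$\fp^k$ although $\fp$ is not exceptional. By \eqref{eq:key}, we
conclude that $DR\in\fp$.

Suppose that $R\ne 0$. For every $t\in\cT$, the integer
$f(t)=N\bigl(A(t+\delta)\bigr)$ is then non-zero and composed of the
prime factors of $N(DR)$, of which there are $r$, say. Now, $f$ is a
quadratic polynomial, with leading coefficient $N(\alpha)\ne 0$. For
$t\in\cT\cap[1,T]$, each of the $r$ exponents in $f(t)$ is thus
$O(\log T)$, which leaves $O\bigl((\log T)^r\bigr)$ possible values. As
$f$ takes each value at most twice, this contradicts
Lemma~\ref{lem:line}.
\end{proof}

\begin{theorem}[{\cite[Sec.~3]{BBN}}]\label{thm:stab}
Let $K$ be any quadratic field and $k\geqslant 2$. A $\ZZ$-linear map
$A\colon\cO\to\cO$ satisfies $A(V_k)\subseteq V_k$ if and only if
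$A=m_\varepsilon\circ\sigma$ with $\varepsilon\in\cO^\times$ and
$\sigma\in\Gal(K/\QQ)$. In this case, $A(V_k)=V_k$. In particular,
$\stab(V_k)=\cO^\times\rtimes\Gal(K/\QQ)$ is a group, and it is the same
for all $k$.
\end{theorem}

\begin{proof}
Units and conjugation clearly map $V$ onto itself. Conversely, let
$A(V)\subseteq V$. Then, $\alpha=A(1)\in V$ is non-zero, and
Proposition~\ref{prop:core} gives $A=m_\alpha\circ\sigma$. From
$\alpha V=A(V)\subseteq V$ and $1\in V$, we get $\alpha^k\in V$, so
$\alpha$ is a unit. The group structure follows from
$\sigma\circ m_\varepsilon=m_{\sigma(\varepsilon)}\circ\sigma$.
\end{proof}

\begin{remark}
For imaginary $K$, the unit group is cyclic of order $n$, where $n=4$
for $d_K=-4$, $n=6$ for $d_K=-3$, and $n=2$ otherwise. Conjugation
inverts the units, so $\stab(V)$ is the dihedral group of order $2n$.
For real $K$, we get $(C_2\times C_\infty)\rtimes C_2$, which is
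$C_2\times D_\infty$ when all units have norm $1$. The last isomorphism
is stated in \cite{BBN} without this condition, but the condition is
necessary. If $N(\varepsilon)=-1$ and $\sigma\ne\id$, then
$(m_\varepsilon\circ\sigma)^2=-\id$, whereas $C_2\times D_\infty$ has no
element of order $4$. \exend
\end{remark}

\section{The normaliser of the \textit{k}-free shift}\label{sec:shift}

View subsets of $\cO\simeq\ZZ^2$ as points of the compact space
$\{0,1\}^{\cO}$, and let $\XX$ be the closure of $\{V+a : a\in\cO\}$.
Let $\cS$ and $\cR$ be the centraliser and the normaliser of the
translations in the group of all homeomorphisms of $\XX$. Every
$U\in\XX$ misses some coset of each $\fp^k$, because this is a closed
condition that holds for the translates of $V$.

For a finite, non-empty $F\subset\cO$, we call $P=(V-a)\cap F$ an
\emph{$F$-patch}, and say that it \emph{occurs at} $a$. For any
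$U\in\XX$, the set $U\cap F$ is an $F$-patch. We need to know in which
residue classes a patch occurs. The following variant of
\cite[Prop.~5.2]{BBHLN} and \cite[Sec.~3]{GK} again only requires a
count along a line.

\begin{lemma}\label{lem:patch}
Let $P$ be an $F$-patch. For every sufficiently large prime $p$, and
every $b\in\cO$ such that $b+P$ is disjoint from $\fq^k$ for all
$\fq\mid p$, the patch $P$ occurs at some point of $b+p^k\cO$.
\end{lemma}

\begin{proof}
Let $P$ occur at $a$. Choose $M\in\NN$ divisible by $d_K$ and by all
primes up to $4|F|$, and such that, for each $s\in F\setminus P$, we
have $a+s\in\fq^k$ for some $\fq\mid M$. Let $p\nmid M$. By the Chinese
remainder theorem, there is an $a_0\in\cO$ with $a_0\equiv a \bmod M^k$
and $a_0\equiv b \bmod p^k$. Put $a_t=a_0+(Mp)^k t$ for
$1\leqslant t\leqslant T$.

If $s\in F\setminus P$, then $a_t+s\notin V$. If $s\in P$, then $a_t+s$
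lies in no $\fq^k$ with $\fq\mid Mp$, and is in particular non-zero. So,
$P$ occurs at $a_t$ unless $a_t+s\in\fq^2$ for some $s\in P$ and some
$\fq$ over a prime $q\nmid Mp$. As in Lemma~\ref{lem:line}, the pair
$(s,\fq)$ then determines $t$ modulo $q^2$, and $q\leqslant cT$ with $c$
independent of $T$. This excludes at most
\[
   2|F|\sum_{4|F|<q\leqslant cT}\Bigl(\frac{T}{q^2}+1\Bigr)
   \, \leqslant \, \frac{T}{2}+o(T)
\]
values of $t$, so some value remains when $T$ is large.
\end{proof}

\begin{fact}\label{fact:period}
If $w\in\cO$ and $V+w\subseteq V$, then $w=0$.
\end{fact}

\begin{proof}
If $w\ne0$, apply Lemma~\ref{lem:patch} with $F=P=\{0\}$, $b=-w$ and a
large $p\nmid N(w)$. It gives an $x\in V$ with $x+w\in p^k\cO$.
\end{proof}

In particular, $\cO$ acts faithfully on $\XX$. Each $H\in\cR$ thus has a
\emph{linear part}, which is the unique $\ZZ$-linear bijection $A$ of
$\cO$ with $H(U+a)=H(U)+A(a)$ for all $U\in\XX$ and $a\in\cO$. We now
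play the local rule of $H$ against the cosets that its images must miss.
This strategy goes back to \cite{Mentzen} and was developed in
\cite{BBHLN,GK}. Here, it suffices to look at the single image $H(V)$.

\begin{prop}\label{prop:inclusion}
Let $H\in\cR$ have linear part $A$. Then, $A\in\stab(V)$, and there is
an $s\in\cO$ such that $H(U)\subseteq A(U-s)$ for all $U\in\XX$.
\end{prop}

\begin{proof}
By continuity and compactness, there is a finite, non-empty $F$ such
that $U\cap F$ decides whether $0\in H(U)$. Call an $F$-patch
\emph{active} if the answer is yes. Then,
\begin{equation}\label{eq:rule}
   A(a)\in H(U) \quad\Longleftrightarrow\quad
   (U-a)\cap F \text{ is active}.
\end{equation}
Active patches exist, since $H$ is not constant.

Let $p>2|F|$ be so large that Lemma~\ref{lem:patch} applies to all
$F$-patches, and that distinct elements of $F$ are incongruent modulo
each prime ideal over $p$. For $\fp\mid p$, choose a coset of $\fp^k$
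that $H(V)$ misses, and let $C$ be its preimage under $A$. This is a
coset of the subgroup $A^{-1}(\fp^k)$, which contains $p^k\cO$.

Let $P$ be active. By \eqref{eq:rule} with $U=V$, it occurs at no point
of $C$. So, Lemma~\ref{lem:patch} gives
\[
   C \, \subseteq \, \bigcup_{s\in P}\,\bigcup_{\fq\mid p}\,(\fq^k-s).
\]
Read this inclusion in the finite $p$-group $\cO/p^k\cO$, where a coset
of a subgroup either contains $C$ or covers at most a fraction $1/p$ of
it. There are fewer than $p$ cosets in the union, so one of them
contains $C$. Since $A^{-1}(\fp^k)$ and $\fq^k$ have the same index in
$\cO$, we obtain
\begin{equation}\label{eq:coset}
   A^{-1}(\fp^k)=\fq^k \quad\text{and}\quad C=\fq^k-s
   \qquad\text{for some $\fq\mid p$ and $s\in P$}.
\end{equation}

The first equation shows that $A(V)$ misses $\fp^k$. As this holds for
all but finitely many $\fp$, Proposition~\ref{prop:core} gives
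$A=m_\alpha\circ\sigma$, where $\alpha$ is a unit because $A$ is onto.

Now, keep $\fp$ and $C$ fixed. By the choice of $p$, the two equations
in \eqref{eq:coset} determine $\fq$ and $s\in F$. Hence, the same $s$
belongs to every active patch. By \eqref{eq:rule}, $A(a)\in H(U)$
implies $a+s\in U$, which is the claimed inclusion.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.4]{BBN}}]\label{thm:norm}
For any quadratic field and any $k\geqslant 2$, the normaliser $\cR$
consists of the maps $U\mapsto\varepsilon\,\sigma(U)+u$ with
$\varepsilon\in\cO^\times$, $\sigma\in\Gal(K/\QQ)$ and $u\in\cO$. Thus,
\[
   \cS \, = \, \cO \, \simeq \, \ZZ^2 \quad\text{and}\quad
   \cR \, = \, \cS\rtimes\bigl(\cO^\times\rtimes\Gal(K/\QQ)\bigr).
\]
\end{theorem}

\begin{proof}
These maps are homeomorphisms of $\{0,1\}^{\cO}$ that permute the
translates of $V$ and normalise the translations, so they define
elements of $\cR$. Conversely, let $H\in\cR$ have linear part $A$.
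Proposition~\ref{prop:inclusion}, applied to $H^{-1}$ and to $H$, gives
$A\in\stab(V)$ and $u,s\in\cO$ such that
\[
   U \, \subseteq \, A^{-1}\bigl(H(U)-u\bigr)
     \, \subseteq \, U-\bigl(s+A^{-1}(u)\bigr)
\]
for all $U\in\XX$. With $U=V$, Fact~\ref{fact:period} shows that
$s+A^{-1}(u)=0$. Both inclusions are therefore equalities, and
$H(U)=A(U)+u$. The pair $(u,A)$ is unique by faithfulness, and $H$ lies
in $\cS$ precisely when $A=\id$. Theorem~\ref{thm:stab} completes the
proof.
\end{proof}

\section{Fields of higher degree}\label{sec:higher}

To close, we show that the resultant argument is not tied to degree two.
Nothing above depends on this section. Let $K\subset\CC$ be a number
field of degree $n$, with $\cO$, $d_K$, $N$ and $V$ defined accordingly.
The count in Lemma~\ref{lem:line} fails for $n>2$, and we replace it by
a special case of the local-global principle from \cite{GK}. For this
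case, an exchange of prime factors, which may well be folklore, avoids
the sieve.

Recall that the ray class group modulo $p$ is the group of fractional
ideals coprime to $p$, modulo the principal ideals $(\gamma)$ with
$v_\fq(\gamma-1)\geqslant v_\fq(p)$ for all $\fq\mid p$, where $v_\fq$
is the valuation at $\fq$. This group is finite; see
\cite[Ch.~VI, \S 1]{N}.

\begin{lemma}\label{lem:ray}
If $x\in\cO$ is coprime to $p$, then $x+p\cO$ contains a square-free
element.
\end{lemma}

\begin{proof}
Call $\fq\nmid p$ \emph{rare} if its ray class contains only finitely
many prime ideals. There are finitely many rare primes, so the Chinese
remainder theorem lets us change $x$ modulo $p$ such that none of them
divides $x$. Write $(x)=\fq_1\cdots\fq_r$, with repetitions allowed, and
replace the factors by pairwise distinct prime ideals from the same ray
classes. The new product is $(\gamma x)$ with $\gamma$ as above. So,
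$\gamma x$ is integral, square-free and congruent to $x$ modulo $p$.
\end{proof}

\begin{theorem}[compare {\cite[Thms.~1.1 and 1.2]{GK}}]
For any number field $K$ and any $k\geqslant 2$, one has
$\stab(V_k)=\cO^\times\rtimes\Aut(K)$.
\end{theorem}

\begin{proof}
Let $A\in\stab(V)$ and $\alpha=A(1)\ne0$. If $x\in\cO$ and
$A(x)\in\fp$, with $\fp$ over $p$, then $p$ divides $d_K N(x)$.
Otherwise, Lemma~\ref{lem:ray} would give a square-free $y\in x+p\cO$,
and $p^{k-1}y\in V$ would have its image in $\fp^k$.

With $\tau$ running through the $n$ embeddings of $K$ into $\CC$, put
\[
   R(x) \, = \, \prod_{\tau}\bigl(A(x)-\alpha\,\tau(x)\bigr).
\]
Since the characteristic polynomial of $x$ has integer coefficients,
$R(x)$ lies in $\cO$ and is congruent to $(-\alpha)^nN(x)$ modulo
$A(x)$. Also, $R(x+t)=R(x)$ for $t\in\ZZ$. Every prime ideal that
contains some $A(x+t)$ thus contains $d_K R(x)$. If $R(x)\ne0$, the
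polynomial $t\mapsto N\bigl(A(x+t)\bigr)$ of degree $n$ would take only
$O\bigl((\log T)^r\bigr)$ values on $\{1,\dots,T\}$, for some fixed $r$,
which is absurd.

So, $R(x)=0$ for all $x\in\cO$, and the kernels of the $n$ $\QQ$-linear
maps $A-\alpha\tau\colon K\to\CC$ cover $K$. A vector space over $\QQ$
is not a finite union of proper subspaces, whence $A=\alpha\tau$ for
some $\tau$. This forces $\tau(K)\subseteq K$, so $\tau\in\Aut(K)$. The
rest is as in Theorem~\ref{thm:stab}.
\end{proof}

\end{document}
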